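\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Anagram-free colourings, separators and subdivisions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A vertex colouring of a graph is \emph{anagram-free} if no path has the same
multiset of colours on its two halves. Graphs with small separators are known
to have anagram-free colourings with few colours. We prove a converse: every
anagram-free $c$-colourable graph on $n$ vertices has a balanced separator of
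size $O(\sqrt{cn}\log^3 n)$. Hence every expander needs $\Omega(n/\log^6 n)$
colours. We also prove that, for fixed $c$, every anagram-free $c$-colourable
subdivision of an $n$-vertex expander has $2^{\Omega(n/\log^5 n)}$ vertices.
So the subdivisions of Wilson and Wood, whose size is exponential in the number
of edges, are optimal up to a polylogarithmic factor in the exponent. More
generally, a subgraph-closed class has anagram-free colourings with
$O(n^{1-\epsilon})$ colours if and only if it has subdivisions of size
$2^{O(n^{1-\epsilon})}$ that need a bounded number of colours, if and only if
it has strongly sublinear separators.

\section{Introduction}

A non-empty word is an \emph{anagram} if its second half is a rearrangement of
its first half. A vertex colouring of a graph $G$ is \emph{anagram-free} if no
path of $G$ spells an anagram, and the least number of colours in such a
colouring is the \emph{anagram-free chromatic number} $\phi(G)$. Ker\"anen
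\cite{Keranen} proved that four colours suffice for every path. Alon, Grytczuk,
Ha{\l}uszczak and Riordan \cite{AGHR} suggested studying $\phi$ on general
graphs, alongside \emph{square-free} colouring, where only paths with two
identical halves are forbidden.

The two notions behave very differently. Graphs of bounded degree have
square-free colourings with a bounded number of colours \cite{AGHR}, whereas
$\phi$ is unbounded on graphs of maximum degree $3$ \cite{KLS,WW1}, on graphs
of pathwidth $3$ \cite{CDM}, and even on ladders \cite{BCDM}. Those lower bounds
are at most logarithmic in the number of vertices, $n$. Kam\v{c}ev, {\L}uczak
and Sudakov \cite{KLS} obtained much larger bounds for two particular families.
They constructed $4$-regular graphs with $\phi\geq\sqrt n/\log n$, and they
showed that for large $d$ the random $d$-regular graph has
$\phi\geq(1-O(\frac{\log d}{d}))n$ with high probability. Both proofs find two
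disjoint sets with the same colours, and then use Hamiltonicity to pass a path
through exactly those sets. That method is unavailable in a subdivision.

The general upper bound on $\phi$ comes from separators. A \emph{separator} of
an $n$-vertex graph is a set of vertices whose deletion leaves no component
with more than $2n/3$ vertices. Giving the vertices of a separator their own
colours and recursing produces an anagram-free colouring \cite{KLS}. This bound
is conveniently expressed as follows. A \emph{$t$-ranking} of $G$ assigns ranks
from $\{1,\dots,t\}$ to the vertices so that every connected subgraph has a
unique vertex of highest rank. The \emph{treedepth} $\td(G)$ is the least $t$
for which $G$ has a $t$-ranking. Every ranking is anagram-free, so
$\phi(G)\leq\td(G)$.

Our main result is a bound in the other direction. It applies to every graph
and to all of its subdivisions. Logarithms are binary throughout.

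\begin{theorem}\label{thm:main}
There is a constant $C$ such that for every graph $S$ and every minor $G$ of
$S$ with $n\geq2$ vertices,
\[
  \phi(S)\,\log|V(S)|\;\geq\;\frac{\td(G)^2}{C\,n\log^5 n}.
\]
\end{theorem}

\subsection{Colourings of General Graphs}

With $S=G$, Theorem~\ref{thm:main} says that
\[
  \phi(G)\leq\td(G)\leq O\big(\sqrt{\phi(G)\,n}\,\log^3n\big).
\]
This determines $\phi$ up to a polylogarithmic factor on every expander. For
$0<\alpha\leq1$, an $n$-vertex graph is an \emph{$\alpha$-expander} if every
set $X$ of at most $n/2$ vertices has at least $\alpha|X|$ neighbours outside
$X$.

\begin{theorem}\label{thm:expander}
Every $\alpha$-expander $G$ on $n\geq2$ vertices has
$\phi(G)\geq\Omega(\alpha^2n/\log^6n)$.
\end{theorem}

For example, with high probability a random cubic graph is an
$\Omega(1)$-expander \cite{Bollobas}, and therefore needs $\Omega(n/\log^6n)$
colours. We also determine $\phi$, with polylogarithmic precision, on the prism
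of an arbitrary graph. The \emph{prism} $G\mathbin\square K_2$ consists of two
copies of $G$ and a matching between corresponding vertices.

\begin{theorem}\label{thm:prism}
There is a constant $C'$ such that every $n$-vertex graph $G$ of treewidth
$k\geq1$ satisfies
\[
  \Omega\big(k/\log^{C'}n\big)\leq\phi(G\mathbin\square K_2)\leq O(k\log n).
\]
\end{theorem}

\subsection{Subdivisions of General Graphs}

A \emph{$(\leq k)$-subdivision} of $G$ is obtained by replacing each edge by a
path with at most $k$ internal vertices, called \emph{division vertices}. The
other vertices are \emph{original}. Wilson and Wood \cite{WW2} proved that every
graph $G$ has a $(\leq 2^{O(|E(G)|)})$-subdivision $S$ with $\phi(S)\leq8$. For
square-free colouring with a bounded number of colours, $O(\log n)$ division
vertices per edge are enough \cite{NOW}, so one might hope to shorten their
subdivisions considerably. Their lower bounds, for trees and for complete
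graphs, are only polynomial in $n$. We show that exponential length is
necessary.

\begin{theorem}\label{thm:sublower}
Every anagram-free $c$-colourable subdivision of an $\alpha$-expander on
$n\geq2$ vertices has at least $2^{\Omega(\alpha^2n/(c\log^5n))}$ vertices.
\end{theorem}

A cubic expander has $3n/2$ edges. So for every fixed number of colours, the
exponent $O(|E(G)|)$ of Wilson and Wood is within a factor $O(\log^5|E(G)|)$ of
best possible. On the other hand, their construction can be adapted to exploit
small separators.

\begin{theorem}\label{thm:subupper}
Every graph $G$ on $n\geq2$ vertices has a $(\leq8n^{8\td(G)})$-subdivision $S$
with $\phi(S)\leq8$.
\end{theorem}

Together, these bounds identify the classes on which the trivial bound of $n$
colours, or the exponent $n$, can be improved by a power of $n$.

\begin{theorem}\label{thm:classes}
The following are equivalent for a class $\mathcal G$ closed under subgraphs.
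\begin{enumerate}[(a)]
\item For some $\epsilon>0$, every $n$-vertex graph in $\mathcal G$ has a
separator of size $O(n^{1-\epsilon})$.
\item For some $\epsilon>0$, every $n$-vertex graph $G\in\mathcal G$ has
$\phi(G)\leq O(n^{1-\epsilon})$.
\item For some $\epsilon>0$ and some $c$, every $n$-vertex graph in $\mathcal G$
has an anagram-free $c$-colourable subdivision with $2^{O(n^{1-\epsilon})}$
vertices.
\end{enumerate}
\end{theorem}

A class satisfying (a) is said to have \emph{strongly sublinear separators}.
Dvo\v{r}\'ak and Norin \cite{DN} showed that this is equivalent to having
polynomial expansion.

Two gaps remain. We have not determined whether every expander needs
$\Omega(n)$ colours. Also, Theorem~\ref{thm:main} gives nothing when
$\td(G)\leq\sqrt n$. We conjecture, but have not proved, that
Theorem~\ref{thm:prism} holds with $G$ in place of its prism.

The main work is in Section~\ref{sec:lens}, which finds two paths of equal
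weight in a sparse digraph weighted by an abelian group. We count such pairs by
a character sum, as Kuperberg, Lovett and Peled \cite{KLP} do for other rigid
structures. A character that passes a local test everywhere contributes
positively. A character that fails the test somewhere is heavily damped there.
We choose the region visited by the paths to maximise a potential, and this
choice forces the positive contributions to dominate.
Section~\ref{sec:general} turns the two paths into an anagram, and
Section~\ref{sec:sub} treats subdivisions.

\section{Basic Observations}

We collect the facts about treedepth used below. The empty graph has treedepth
$0$. A graph is \emph{subcubic} if its maximum degree is at most $3$.

\begin{lemma}\label{lem:td}
Let $G$ be a graph on $n\geq2$ vertices.
\begin{enumerate}[(i)]
\item $\td(G)$ is the maximum treedepth of a component of $G$, and
$\td(G)\leq\td(G-X)+|X|$ for all $X\subseteq V(G)$.
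\item Some set of at most $\td(G)$ vertices leaves no component with more than
$n/2$ vertices when deleted.
\item If $G$ is an $\alpha$-expander then $\td(G)\geq\alpha n/4$.
\item Fix $0<\epsilon<1$. If every $m$-vertex subgraph of $G$ has a separator of
size at most $Km^{1-\epsilon}$, then $\td(G)\leq O(Kn^{1-\epsilon})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), rank the components separately, and give the vertices of $X$ distinct
new highest ranks. Part (iv) follows from (i) by summing a geometric series.
For (ii), repeatedly delete the highest ranked vertex of the component with more
than $n/2$ vertices. The ranks of the deleted vertices strictly decrease. For
(iii), if the set from (ii) has fewer than $n/4$ vertices, then some union of
the remaining components has between $n/4$ and $n/2$ vertices. All its outside
neighbours lie in the deleted set.
\end{proof}

The next lemma uses the separator argument of Plotkin, Rao and Smith
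\cite{PRS}. It is a form of the fact, due to Krivelevich and Nenadov (see
\cite{Krivelevich}) and to Chuzhoy and Nimavat \cite{CN}, that expanders contain
all sufficiently small sparse graphs as minors. We include a proof of the form
that we need.

\begin{lemma}\label{lem:minor}
Let $H$ be a subcubic graph on $h$ vertices. If a graph $G$ on $n\geq2$ vertices
has no $H$ minor, then $\td(G)\leq O(\sqrt{hn\log n})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:td}(iv), it suffices to find a separator of size
$O(\sqrt{hm\log n})$ in each $m$-vertex subgraph $G'$. Let
$\alpha:=\sqrt{(h\log n)/m}$. If $\alpha\geq1$ then $V(G')$ will do, so assume
$\alpha<1$.

We maintain a partition $A,B,U$ of $V(G')$, starting with $U=V(G')$. The set $A$
has at most $\alpha|A|$ neighbours in $U$. The set $B$ is the union of the branch
sets of a minor model of an induced subgraph of $H$, and each branch set has
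size $O(\alpha^{-1}\log n)$. While $|U|>2m/3$, apply the first available rule.
\begin{enumerate}[(1)]
\item If a non-empty set $X\subseteq U$ with $|X|\leq|U|/2$ has at most
$\alpha|X|$ neighbours in $U\setminus X$, move $X$ to $A$.
\item If a branch set has no neighbour in $U$, move it to $A$.
\item Otherwise, balls in $G'[U]$ grow by a factor $1+\alpha$ until they contain
more than half of $U$. So $G'[U]$ has diameter $O(\alpha^{-1}\log n)$. Some
vertex of $H$ has no branch set. For each of its neighbours that has a branch
set, choose a vertex of $U$ adjacent to that set. Join these at most three
vertices by shortest paths in $G'[U]$ to make a new branch set. If no vertices
were chosen, use any single vertex of $U$.
\end{enumerate}
Each rule increases $2|A|+|B|$, so the process stops with $|U|\leq2m/3$. If the
last rule was (1) then $|U|>m/3$, and otherwise it was (3) and $|A|<m/3$. In
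both cases $|A|\leq2m/3$. Thus $B$, together with the neighbours of $A$ in $U$,
is a separator of size $O(h\alpha^{-1}\log n)+\alpha m$.
\end{proof}

\section{Paths of equal weight}\label{sec:lens}

For a graph $F$, let $D(F,p)$ be the following digraph. Replace each vertex $v$
of $F$ by a set $V_v$ of $p$ vertices. Include the arcs $xy$ and $yx$ whenever
$x\in V_u$, $y\in V_v$ and $uv\in E(F)$. A \emph{lens} is a pair of distinct,
internally disjoint directed paths from $x$ to $x'$, where $x$ and $x'$ are
distinct vertices of the same set $V_v$. If the arcs have weights in an abelian
group, then a lens is \emph{balanced} if its two paths have the same total
weight. This section proves the following theorem.

\begin{theorem}\label{thm:lens}
There are constants $K$ and $n_0$ with the following property. Let $n\geq n_0$,
$\ell:=\lceil K\log n\rceil$ and $p:=\ell(36\ell+4)$. Let $F$ be a connected
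cubic graph on $f\leq n$ vertices, and let $\Gamma$ be a finite abelian group
with
\begin{equation}\label{eq:hyp}
  4^{38f}\,|\Gamma|<n^{\td(F)}.
\end{equation}
Then for every weighting $g$ of the arcs of $D(F,p)$ by $\Gamma$, there is a
balanced lens.
\end{theorem}

Throughout the section $\delta:=10^{-6}$, and $K$ is large enough that
$\ell^{-1/2}\leq\delta/4$.

\subsection{Transfer matrices}

Write $\|\cdot\|$ for the Frobenius norm of a matrix. The Hermitian
$\ell\times\ell$ matrices form a real inner product space with
$\langle\rho,\sigma\rangle=\tr(\rho\sigma)$.

Let $T_1,\dots,T_m$, where $m\geq3$, be complex $\ell\times\ell$ matrices whose
entries all have modulus $1/\ell$. Thus $\|T_i\|=1$. For Hermitian $\rho$, let
$L_i\rho$ be obtained from $T_i\rho T_i^*$ by replacing the diagonal with zeros.
Define
\[
  \rho_0:=I,\qquad \rho_i:=L_i\rho_{i-1},\qquad
  a:=\tr(T_m\rho_{m-1}T_m^*),\qquad \kappa_i:=\|T_{i+1}T_i\|^2 .
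\]
Call the real number $a$ the \emph{amplitude} of the sequence. For an interval
$J=[i,j]\subseteq[2,m-1]$, let $\lambda(J)$ be the operator norm of
$L_j\cdots L_i$. Each $L_i$ has operator norm at most $1$, and
$\|\rho_1\|\leq1$ and $\|T_m^*T_m\|\leq1$. Therefore
\begin{equation}\label{eq:upper}
  |a|\leq\prod_{J\in\mathcal J}\lambda(J)
\end{equation}
for every family $\mathcal J$ of disjoint subintervals of $[2,m-1]$.

Part (ii) of the next lemma reverses \eqref{eq:upper} when every $\kappa_i$ is
close to $1$. It is an invariant cone argument, in the spirit of the avalanche
principle of Goldstein and Schlag \cite{GS}.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[(i)]
\item $\lambda([i,i+1])\leq\kappa_i+\delta/4$ for $2\leq i\leq m-2$.
\item Suppose that $\kappa_i\geq1-\delta$ for $1\leq i<m$. Then $a>0$. Moreover,
if $s$ elements are deleted from $[2,m-1]$ and $\mathcal J$ is the family of
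maximal intervals that remain, then
\[
  \prod_{J\in\mathcal J}\lambda(J)\leq24^{s+1}a .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Every row of $T_i$ has squared norm $1/\ell$, so every diagonal entry of
$T_i\rho T_i^*$ has modulus at most $\|\rho\|/\ell$. Hence
\begin{equation}\label{eq:diag}
  \|L_i\rho-T_i\rho T_i^*\|\leq\ell^{-1/2}\|\rho\|\leq\tfrac\delta4\|\rho\|.
\end{equation}
Since $\|T_{i+1}T_i\rho T_i^*T_{i+1}^*\|\leq\kappa_i\|\rho\|$, this proves (i).

Now assume the hypothesis of (ii). The largest singular value $\mu_i$ of $T_i$
satisfies $\mu_i^2\geq1-\delta$, because $\kappa_i$ is at most both $\mu_i^2$ and
$\mu_{i+1}^2$. Let $u_i$ and $v_i$ be corresponding unit singular vectors. Then
$\|T_i-u_iv_i^*\|=\sqrt{2-2\mu_i}\leq0.002$, and so
\[
  |v_{i+1}^*u_i|\geq\|T_{i+1}T_i\|-0.004\geq0.995 .
\]
Put $P_i:=u_iu_i^*$ and $Q_i:=v_iv_i^*$. These estimates and \eqref{eq:diag} give
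\begin{equation}\label{eq:rankone}
  \langle Q_{i+1},P_i\rangle\geq0.99,\qquad
  \big\|L_i\rho-\langle Q_i,\rho\rangle P_i\big\|\leq0.005\|\rho\| .
\end{equation}
Similarly $\|T_m^*T_m-Q_m\|\leq0.004$. Also $\|\rho_1-P_1\|\leq0.005$, since the
diagonal of $T_1T_1^*$ is $I/\ell$.

For $1\leq i<m$, define the cone
$\mathcal K_i:=\{\rho:\langle Q_{i+1},\rho\rangle\geq\|\rho\|/2\}$. Let
$2\leq i<m$ and $\rho\in\mathcal K_{i-1}$. By \eqref{eq:rankone},
$L_i\rho=\langle Q_i,\rho\rangle(P_i+E)$ with $\|E\|\leq0.01$. Therefore
\[
  \|L_i\rho\|\geq\tfrac13\|\rho\|\qquad\text{and}\qquad
  \langle Q_{i+1},L_i\rho\rangle\geq0.97\|L_i\rho\| .
\]
In particular, $L_i$ maps $\mathcal K_{i-1}$ into $\mathcal K_i$. By induction,
$\langle Q_{i+1},\rho_i\rangle\geq0.97\|\rho_i\|>0$ for $1\leq i<m$. Since
$\|\rho_1\|\geq0.995$,
\[
  a=\langle T_m^*T_m,\rho_{m-1}\rangle\geq0.96\|\rho_{m-1}\|
   \geq\frac{\|\rho_{m-1}\|}{2\|\rho_1\|}>0 .
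\]

Let $1\leq i<j<m$, let $\Lambda:=L_j\cdots L_{i+1}$, and let $\sigma$ be Hermitian
with $\|\sigma\|=1$. Both matrices $\rho_i/\|\rho_i\|\pm\sigma/4$ lie in
$\mathcal K_i$, so their images $\sigma_\pm$ under $\Lambda$ lie in
$\mathcal K_j$. Hence
\[
  \tfrac12\|\Lambda\sigma\|\leq\|\sigma_+\|+\|\sigma_-\|
  \leq2\langle Q_{j+1},\sigma_++\sigma_-\rangle\leq4\|\rho_j\|/\|\rho_i\| .
\]
Thus $\lambda([i+1,j])\leq8\|\rho_j\|/\|\rho_i\|$. Multiply this bound over the at
most $s+1$ intervals in $\mathcal J$, and use $1\leq3\|\rho_i\|/\|\rho_{i-1}\|$
for each deleted $i$. The product telescopes, giving
$\prod_J\lambda(J)\leq8^{s+1}3^s\|\rho_{m-1}\|/\|\rho_1\|\leq24^{s+1}a$.
\end{proof}

\subsection{Routes}

We next describe the walks in $F$ that a lens will follow. Let $v\in V(F)$.
Concatenate the sequences $(v,u,v,w)$ over all nine ordered pairs $(u,w)$ of
neighbours of $v$, allowing $u=w$, and repeat the result $\ell$ times. For each
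of the $36\ell$ terms of this walk, create a new object called a \emph{slot},
which is \emph{located} at that term. This sequence of slots is the \emph{block}
$B_v$. Create four more slots located at $v$, namely an \emph{exit slot} for each
edge at $v$ and one \emph{final slot}. There are $18\ell$ slots of $B_v$ located
at $v$, and $6\ell$ at each neighbour of $v$. So exactly $q:=36\ell+4$ slots are
located at each vertex.

At each vertex $v$, fix a cyclic order of $B_v$ and the three edges at $v$. Let
$\tau$ be a subtree of $F$ with root $r$. Regard $B_v$ as an extra pendant edge at
each $v\in V(\tau)$, and walk once around the resulting plane tree, starting with
$B_r$. That is, on arriving at $v$, continue with the next object in the cyclic
order that is either $B_v$ or an edge of $\tau$. Record the slots of $B_v$ when
$B_v$ is traversed, and record the appropriate exit slot of $v$ when leaving $v$
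along an edge. End by recording the final slot of $r$.

The recorded sequence is the \emph{route} of $\tau$. Its slots are distinct,
consecutive slots are located at adjacent vertices, and the first and last slots
are located at $r$. It contains $B_v$ for every $v\in V(\tau)$. A \emph{step} is
an ordered pair of consecutive slots. A route has at most $38\ell f$ steps, and
those other than the first and last are \emph{inner}.

Deleting a few vertices requires only a few new steps.

\begin{lemma}\label{lem:surgery}
Let $\tau$ be a rooted subtree of $F$, let $\emptyset\neq X\subseteq V(\tau)$, and
let $U$ be a component of $F[V(\tau)\setminus X]$. Then $U$ has a rooted spanning
tree $\tau'$ such that all but at most $45|X|$ inner steps of the route of $\tau'$
are inner steps of the route of $\tau$.
\end{lemma}
\begin{proof}
The forest $\tau-X$ has at most $3|X|$ components. Join those that lie in $U$ by at
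most $3|X|$ edges to form $\tau'$, and choose any root. Call a vertex of $\tau'$
\emph{changed} if it is one of the two roots, or if its incident edges in $\tau$
and $\tau'$ differ. At most $3|X|$ vertices lose an edge and at most $6|X|$ gain
one, so at most $9|X|+2$ are changed.

Steps within a block of the new route also belong to the old route. Every other
step is an arrival at some $v\in V(\tau')$, either along an edge or from the end of
$B_v$. There are at most four arrivals at $v$, and they belong to the old route
unless $v$ is changed. The first step of the old route might become inner, but its
last step cannot. The number of exceptions is therefore at most
$4(9|X|+2)+1\leq45|X|$.
\end{proof}

\subsection{Random layers}

Recall that $|V_v|=p=q\ell$. Independently for each $v$, choose a uniformly random
partition of $V_v$ into $q$ \emph{layers} of size $\ell$, indexed by the slots
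located at $v$. Independently of these, choose a uniformly random character $\chi$
of $\Gamma$.

To an ordered pair of slots at adjacent vertices, associate the matrix with entries
$\chi(g(xy))/\ell$. Its columns are indexed by the vertices $x$ of the first layer
and its rows by the vertices $y$ of the second. Let $a_\tau$ be the amplitude of the
sequence of matrices associated with the $m$ steps of the route of $\tau$. Expanding
the definition of amplitude gives
\begin{equation}\label{eq:count}
  a_\tau=\ell^{-2m}\sum_{(P,Q)}\chi\big(g(P)-g(Q)\big).
\end{equation}
Here $P=x_0\dots x_m$ and $Q=y_0\dots y_m$ run through the layers of the route in
order, subject to $x_0=y_0$, $x_m=y_m$, and $x_i\neq y_i$ for $0<i<m$. The layers
are disjoint, so each such pair is a lens. The mean of $\chi(z)$ is zero for every
non-zero $z\in\Gamma$. Hence \emph{a balanced lens exists if $\E[a_\tau]>0$ for some
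$\tau$}.

A \emph{triple at $v$} is a sequence of three distinct slots whose locations are
$(u,v,w)$ or $(v,u,v)$, where $u$ and $w$ are neighbours of $v$. The sequence of
locations is its \emph{type}, so there are twelve types. If $T$ and $T'$ are the
matrices of its two consecutive pairs, let $\kappa:=\|T'T\|^2$. Call $v$ \emph{good}
if $\kappa\geq1-\delta$ for every triple at $v$, and \emph{bad} otherwise.

Any three consecutive slots of the route of $\tau$ form a triple at a vertex of
$\tau$. So if every vertex of $\tau$ is good, then Lemma~\ref{lem:transfer}(ii)
applies to its route.

The steps within $B_v$, other than the first, form an interval $J_v$ of inner steps
in every route that contains $B_v$. Define $\beta_v:=\lambda(J_v)$ if $v$ is bad,
and $\beta_v:=0$ if $v$ is good. Given $\chi$, both $\beta_v$ and the goodness of
$v$ depend only on the partitions at $v$ and its neighbours.

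\begin{lemma}\label{lem:damping}
If $K$ is sufficiently large, then $\E[\beta_v\mid\chi]\leq n^{-130}$ for all $v$ and
$\chi$.
\end{lemma}
\begin{proof}
Fix $\chi$ and a triple at $v$ with layers $X,Y,Z$. Its value $\kappa$ is the average
of
\[
  \chi\big(g(xy)+g(yz)-g(xy')-g(y'z)\big)
\]
over $(x,y,y',z)\in X\times Y\times Y\times Z$. Expose the $3\ell$ vertices of these
layers one at a time. Changing one entry of this list changes $\kappa$ by at most
$4/\ell$. Two choices for the next entry can be coupled by a transposition so that the
completed lists differ in at most two entries. Hence the exposure martingale has
differences at most $8/\ell$, and Azuma's inequality gives
\[
  \Pr\big(|\kappa-\E\kappa|>\delta/4\big)\leq2\exp(-\delta^2\ell/6144).
\]

Suppose that each of the at most $12q^3$ triples at $v$ has $\kappa$ within $\delta/4$
of its mean, and that $v$ is bad. Triples of the same type have the same mean. So there
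is a type all of whose triples have $\kappa<1-\delta/2$. This type occurs within each of
the $\ell$ repetitions that make up $B_v$. Ignoring the first repetition,
Lemma~\ref{lem:transfer}(i) gives $\beta_v\leq(1-\delta/4)^{\ell-1}$. Since
$\beta_v\leq1$ always,
\[
  \E[\beta_v\mid\chi]\leq24q^3\exp(-\delta^2\ell/6144)+(1-\delta/4)^{\ell-1}.
\]
This decays exponentially in $\ell=\lceil K\log n\rceil$, so it is at most $n^{-130}$
for large $K$.
\end{proof}

\subsection{Choosing the tree}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
Take $n_0:=24^{451}$. For a rooted subtree $\tau$ of $F$, let $a_\tau^+:=a_\tau$ if all
vertices of $\tau$ are good, and let $a_\tau^+:=0$ otherwise. By
Lemma~\ref{lem:transfer}(ii), $a_\tau^+\geq0$. We also allow the empty tree, for which
$a_\tau^+:=1$. Define
\[
  Z(\tau):=\E[a_\tau^+]\qquad\text{and}\qquad
  \Psi(\tau):=n^{\td(F[V(\tau)])}\,Z(\tau).
\]
Choose $\tau$ to maximise $\Psi$.

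If $\chi$ is trivial then every vertex is good, and by \eqref{eq:count} a route with $m$
steps has amplitude $(1-1/\ell)^{m-1}\geq4^{-38f}$. So by \eqref{eq:hyp}, a spanning tree
of $F$ has $\Psi>1$. The empty tree has $\Psi=1$. Therefore $\tau$ is non-empty and
$Z(\tau)>0$.

For non-empty $Y\subseteq V(\tau)$, let $\mathbf 1_Y$ be the indicator of the event that
the bad vertices of $\tau$ are exactly those in $Y$. We claim that
\begin{equation}\label{eq:claim}
  \E\big[|a_\tau|\mathbf 1_Y\big]\leq n^{-2|Y|}Z(\tau).
\end{equation}

A ball of radius $2$ in $F$ has at most ten vertices. Let $X$ be the set of vertices of
$\tau$ at distance at most $2$ from $Y$ in $F$, so $|X|\leq10|Y|$. Choose
$Y_0\subseteq Y$ with $|Y_0|\geq|Y|/10$ whose vertices are pairwise at distance at least
$3$. If $X=V(\tau)$, let $\tau'$ be the empty tree. Otherwise obtain $\tau'$ by applying
Lemma~\ref{lem:surgery} to a component of $F[V(\tau)\setminus X]$ of maximum treedepth.
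In either case, Lemma~\ref{lem:td}(i) and the choice of $\tau$ give
\begin{equation}\label{eq:max}
  Z(\tau')\leq n^{|X|}Z(\tau)\leq n^{10|Y|}Z(\tau).
\end{equation}

Suppose that $\mathbf 1_Y=1$ and $\tau'$ is non-empty. Then every vertex of $\tau'$ is
good. From the inner steps of its route, delete the at most $450|Y|$ that are not inner
steps of the route of $\tau$. Let $\mathcal J$ be the family of maximal intervals that
remain. No slot is repeated in a route, so the members of $\mathcal J$ are also disjoint
intervals of inner steps of the route of $\tau$. They are disjoint from the intervals
$J_v$ with $v\in Y_0$. Apply \eqref{eq:upper} to the route of $\tau$, and then
Lemma~\ref{lem:transfer}(ii) to the route of $\tau'$. This gives
\begin{equation}\label{eq:pointwise}
  |a_\tau|\mathbf 1_Y\leq24^{450|Y|+1}\,a_{\tau'}^+\prod_{v\in Y_0}\beta_v
  \leq n^{|Y|}\,a_{\tau'}^+\prod_{v\in Y_0}\beta_v .
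\end{equation}
If $\tau'$ is empty then \eqref{eq:pointwise} follows from \eqref{eq:upper} alone, and if
$\mathbf 1_Y=0$ it is trivial. So it always holds.

Condition on $\chi$. The variable $a_{\tau'}^+$ depends only on the partitions at vertices
within distance $1$ of $V(\tau')$, and $\beta_v$ depends only on those within distance $1$
of $v$. By the choice of $X$ and $Y_0$, these sets of vertices are pairwise disjoint. Hence
the factors on the right of \eqref{eq:pointwise} are conditionally independent. By
Lemma~\ref{lem:damping} and \eqref{eq:max},
\[
  \E\big[|a_\tau|\mathbf 1_Y\big]\leq n^{|Y|}\,n^{-13|Y|}\,Z(\tau')\leq n^{-2|Y|}Z(\tau),
\]
which proves \eqref{eq:claim}.

Finally, $a_\tau=a_\tau^++\sum_{Y\neq\emptyset}a_\tau\mathbf 1_Y$. Since $\tau$ has at most
$n$ vertices,
\[
  \E[a_\tau]\geq Z(\tau)\Big(1-\sum_{Y\neq\emptyset}n^{-2|Y|}\Big)
  \geq Z(\tau)\big(2-(1+n^{-2})^n\big)>0 .
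\]
Therefore there is a balanced lens.
\end{proof}

\section{Colourings of general graphs}\label{sec:general}

Two paths with common ends and the same multiset of colours form an anagram provided that
the two ends have the same colour. Monochromatic branch vertices are used in the same way
in \cite{KLS,WW2}. The next lemma lets us place the branch vertices after seeing the
colouring.

\begin{lemma}\label{lem:router}
For every $h\geq2$ there is a subcubic graph $W_h$ with $O(h\log h)$ vertices, $h$ of which
are \emph{marked}, with the following property. If $H$ is a subcubic graph whose vertices
are marked vertices, then $W_h$ contains a subdivision of $H$ with these vertices as its
original vertices.
\end{lemma}
\begin{proof}
Let $h'$ be a power of $2$ with $3h\leq h'<6h$. The Bene\v{s} network
\cite{Benes,Leighton} is an acyclic digraph with $h'$ inputs, $h'$ outputs and
$O(h'\log h')$ vertices. Its in-degrees and out-degrees are at most $2$, and every
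bijection from inputs to outputs is realised by vertex-disjoint directed paths. Split each
vertex into two adjacent vertices, one taking the incoming arcs and one taking the outgoing
arcs, and forget directions.

Add $h$ marked vertices, each adjacent to three new vertices called \emph{ports}. Join each
port to the incoming half of its own input and to the outgoing half of its own output. The
result is subcubic. Given $H$, assign to each edge $xy$ an unused port of $x$ and an unused
port of $y$, and route the input of the first port to the output of the second.
\end{proof}

\begin{restated}{thm:main}
There is a constant $C$ such that for every graph $S$ and every minor $G$ of $S$ with
$n\geq2$ vertices,
\[
  \phi(S)\,\log|V(S)|\;\geq\;\frac{\td(G)^2}{C\,n\log^5 n}.
\]
\end{restated}
\begin{proof}
Let $c:=\phi(S)$ and $N:=|V(S)|\geq n$, and fix an anagram-free $c$-colouring of $S$. By
increasing $C$, we may assume that $n$ exceeds any given constant.

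By \cite{Bollobas} and Lemma~\ref{lem:td}(iii), there is a constant $0<\gamma\leq1$ such
that for every even $f\geq4$, some connected cubic graph $F$ on $f$ vertices has
$\td(F)\geq\gamma f$. Take such an $F$, where $f$ is the least even integer with
\[
  f\geq\frac{4c\log N}{\gamma\log n}.
\]
Then $4c\leq f\leq O(c\log N/\log n)$. If $f>n$ then $c\log N\geq\Omega(n)$, and the theorem
follows from $\td(G)\leq n$. So assume $f\leq n$. Let $\Gamma:=(\mathbb Z_{N+1})^c$. We have
$n^{\gamma f/2}\geq N^{2c}>|\Gamma|$, and $n^{\gamma f/2}\geq4^{38f}$ since $n$ is large. Thus
\eqref{eq:hyp} holds, and Theorem~\ref{thm:lens} applies to $D:=D(F,p)$, where
$p=O(\log^2n)$.

Define a subcubic graph $H$ as follows. Replace each vertex $x$ of $D$ by a path on $6p$
vertices, called the \emph{spine} of $x$. Its first $3p$ vertices represent the arcs entering
$x$, and its last $3p$ vertices represent the arcs leaving $x$. For each arc, join its two
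representatives by an edge. For each $v\in V(F)$, the spines of the vertices in $V_v$ contain
$6p^2$ vertices in total.

Let $h:=6p^2(f+c)$. We claim that $W_h$ is not a minor of $S$. Suppose that it is. Since $W_h$
is subcubic, $S$ contains a subdivision of $W_h$, so each marked vertex receives a colour.
Divide each colour class of marked vertices into sets of size $6p^2$. Fewer than $6p^2$
vertices of each colour are left over, so we obtain at least $f$ sets. By
Lemma~\ref{lem:router}, $S$ therefore contains a subdivision of $H$ in which, for each
$v\in V(F)$, all original vertices on the spines of vertices in $V_v$ have the same colour. We
work in this subdivision.

Let $x^\circ$ be the $3p$-th original vertex of the spine of $x$. For an arc $xy$ of $D$, let
$R_{xy}$ be the path from $x^\circ$ to $y^\circ$ that follows the spine of $x$, then the
subdivided edge for $xy$, and then the spine of $y$. Let $g(xy)\in\Gamma$ record the number of
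occurrences of each colour on $R_{xy}-x^\circ$. By Theorem~\ref{thm:lens}, there is a balanced
lens from some $x$ to some $x'$, with $x,x'\in V_v$.

Replacing each arc by its path turns the lens into two paths of $S$ from $x^\circ$ to
$(x')^\circ$. Their colour counts agree modulo $N+1$, and so are equal. The two paths coincide
up to an original vertex $s$ on the spine of $x$. They coincide again from an original vertex
$s'$ on the spine of $x'$, and are otherwise disjoint. Let $P$ and $Q$ be their parts strictly
between $s$ and $s'$. Then $P$ and $Q$ have the same multiset of colours, and $s$ and $s'$ have
the same colour. So the path that visits $s$, $P$, $s'$, and then $Q$ in reverse is an anagram.
This contradiction proves the claim.

Thus $G$ has no $W_h$ minor. Since $h=O(f\log^4n)$ and $f\leq n$, the graph $W_h$ has
$O(f\log^5n)$ vertices. By Lemma~\ref{lem:minor},
\[
  \td(G)^2\leq O(nf\log^6n)\leq O(c\log N\cdot n\log^5n).\qedhere
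\]
\end{proof}

Theorem~\ref{thm:expander} follows by taking $S=G$ and using Lemma~\ref{lem:td}(iii).

\subsection{Prisms}

We find a large expander minor in a prism by combining the following two results, as Chekuri
and Chuzhoy do in \cite{CC15}. The first is part of what their strong path-of-sets system
provides. The second is the cut-matching game.

\begin{lemma}[Chekuri and Chuzhoy \cite{CC16}]\label{lem:pos}
There is a constant $b$ such that the following holds for integers $w,r>2$ with $w$ even. Let
$G$ have treewidth $k\geq2$, where $k\geq b\,w\,r^b\log^bk$. Then $G$ has disjoint paths
$P_1,\dots,P_w$, disjoint vertex sets $S_1,\dots,S_r$, and sets $A_i\subseteq S_i$, such that:
\begin{itemize}
\item each $A_i$ consists of exactly one vertex from each $P_j$, and
\item for every partition of $A_i$ into two equal parts, $G[S_i]$ contains $w/2$ disjoint paths
between the parts.
\end{itemize}
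\end{lemma}

\begin{lemma}[Khandekar, Rao and Vazirani \cite{KRV}]\label{lem:krv}
Let $w$ be even. In each round of a game, one player partitions $\{1,\dots,w\}$ into two equal
parts and the other returns a perfect matching between them. The first player can ensure that
after $O(\log^2w)$ rounds, every set $X$ of at most $w/2$ elements is left by $\Omega(|X|)$
matching edges, counted with multiplicity.
\end{lemma}

\begin{restated}{thm:prism}
There is a constant $C'$ such that every $n$-vertex graph $G$ of treewidth $k\geq1$ satisfies
\[
  \Omega\big(k/\log^{C'}n\big)\leq\phi(G\mathbin\square K_2)\leq O(k\log n).
\]
\end{restated}
\begin{proof}
The prism has treewidth at most $2k+1$, so it has treedepth $O(k\log n)$ \cite{BGHK}. This
proves the upper bound.

For the lower bound we may assume that $k$ is large. Apply Lemma~\ref{lem:pos} with $r$ a
sufficiently large multiple of $\log^2k$ and with $w=k/\log^{O(1)}k$. Play the game of
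Lemma~\ref{lem:krv} on the paths $P_1,\dots,P_w$. In round $i$, the partition of these paths
induces a partition of $A_i$. Answer with the matching given by $w/2$ disjoint paths in $G[S_i]$
between its parts.

Place $P_1,\dots,P_w$ in the first copy of $G$ and the answering paths, which are pairwise
disjoint, in the second copy. The ends of each answering path are adjacent to the two paths that
it matches. So the union of the matchings is a minor of $G\mathbin\square K_2$. It has $w$
vertices and maximum degree at most $r$, so it is an $\Omega(1/r)$-expander. By
Lemma~\ref{lem:td}(iii) and Theorem~\ref{thm:main},
\[
  \phi(G\mathbin\square K_2)\log(2n)\geq\Omega\big(w/(r^2\log^5w)\big)\geq k/\log^{O(1)}k .
  \qedhere
\]
\end{proof}

\section{Subdivisions of general graphs}\label{sec:sub}

A graph is a minor of each of its subdivisions. So Theorem~\ref{thm:sublower} follows from
Theorem~\ref{thm:main} and Lemma~\ref{lem:td}(iii).

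We now prove the upper bound. Cutting each subdivided edge into segments, and recolouring one
letter of an anagram-free word according to its segment, are ideas of Wilson and Wood
\cite{WW2}. We use four segments and choose their lengths from a ranking.

\begin{restated}{thm:subupper}
Every graph $G$ on $n\geq2$ vertices has a $(\leq8n^{8\td(G)})$-subdivision $S$ with
$\phi(S)\leq8$.
\end{restated}
\begin{proof}
Fix a $t$-ranking of $G$ with $t=\td(G)$. For each edge $e$, let $r(e)$ be the larger rank of its
ends. Choose integers $1\leq b(e)\leq n^6$ so that no sum $\sum\pm b(e)$ over between one and
four distinct edges is zero. This can be done greedily, since each choice must avoid fewer than
$(2|E(G)|+1)^3\leq n^6$ positive values. Let $w(e):=b(e)\,n^{8(r(e)-1)}$.

Consider a connected subgraph of $G$ with at least one edge and maximum degree at most $4$. We
claim that no sum $\sum\pm w(e)$ over its edges is zero. Let $i$ be its highest rank. The edges
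at its unique vertex of rank $i$ contribute a non-zero multiple of $n^{8(i-1)}$. The other edges
have total weight less than $n^2\cdot n^6\cdot n^{8(i-2)}=n^{8(i-1)}$. This proves the claim.

There are arbitrarily long anagram-free words on $\{1,2,3,4\}$ \cite{Keranen}. Any eight
consecutive letters of such a word include a $4$, since anagram-free words on three letters have
length at most $7$ (see \cite{Cummings}). So for each edge $e$ there is an anagram-free word
consisting of four \emph{segments}, each with exactly $w(e)$ occurrences of $4$ and with length at
most $8w(e)$. Subdivide $e$ and colour its division vertices by this word, replacing $4$ by a new
colour $4_j$ in the $j$-th segment. Give every original vertex the colour $0$. This uses eight
colours and at most $32n^{8t-2}\leq8n^{8t}$ division vertices per edge.

Suppose that a path $P$, with halves $L$ and $R$, is an anagram. The division vertices of each edge
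spell an anagram-free word, so $P$ contains an original vertex. The colour $0$ then occurs at least
twice, so $P$ traverses a whole subdivided edge.

Call a segment \emph{broken} if it meets $P$ but is contained in neither $L$ nor $R$. A broken
segment contains an end of $P$ or the edge of $P$ between $L$ and $R$. So at most three segments are
broken, and for some $j$ no $j$-th segment is broken. Let $E_L$ and $E_R$ be the sets of edges whose
$j$-th segment lies in $L$ and in $R$ respectively. Counting the colour $4_j$ gives
\[
  \sum_{e\in E_L}w(e)=\sum_{e\in E_R}w(e).
\]
The disjoint union $E_L\cup E_R$ consists of the edges of the path in $G$ through the original
vertices of $P$, and at most two further edges incident with the ends of that path. So it forms a
non-empty connected subgraph of maximum degree at most $4$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
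Assume (a), where we may take $\epsilon<1$. By Lemma~\ref{lem:td}(iv), every $n$-vertex graph
$G\in\mathcal G$ has $\td(G)\leq O(n^{1-\epsilon})$. This gives (b), since $\phi(G)\leq\td(G)$. By
Theorem~\ref{thm:subupper}, it also gives (c) with $c=8$ and with $\epsilon/2$ in place of
$\epsilon$.

Now assume (b) or (c), and let $G\in\mathcal G$ have $n\geq2$ vertices. Apply
Theorem~\ref{thm:main}, taking $S=G$ in case (b) and taking $S$ to be the given subdivision in case
(c). In both cases $\td(G)^2\leq O(n^{2-\epsilon}\log^6n)$. By Lemma~\ref{lem:td}(ii), $G$ has a
separator of size $O(n^{1-\epsilon/3})$, which gives (a).
\end{proof}

\end{document}
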